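\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}

\title{No constant-factor backbones for bidirectional disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a set of $n$ points in the plane, let every $p\in V$ have a
transmission radius $r(p)$, and let $M$ be the ratio between the largest and
the smallest radius. The \emph{bidirectional disk graph} joins two points if
each lies in the disk of the other. A minimum connected dominating set of
this graph is known to be approximable within $O(\min\{\log n,\log M\})$. We
show that no constant ratio is possible unless $\mathrm{P}=\mathrm{NP}$.
Moreover, no ratio $o(\log n/\log\log n)$ is possible unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$, so the greedy
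algorithm for general graphs is nearly optimal here. The proof gives the same
lower bounds for covering points by axis-parallel rectangles. On the positive
side, we improve the ratio $O(\log M)$ to $O(\log\log M)$, which is again
nearly optimal, and we obtain a constant ratio when every radius may be
enlarged by a factor of $1+\eps$.
\end{abstract}

\section*{Introduction}

The subject of this paper is the construction of small backbones in wireless
networks whose stations have different ranges. A set $D$ of vertices is
\emph{dominating} if every vertex is in $D$ or has a neighbor in $D$. It is a
\emph{backbone}, or connected dominating set, if it also induces a connected
subgraph. Given points $V$ and radii $r(\cdot)$, the bidirectional disk graph
$G(V,r)$ has an edge between $p$ and $q$ if
\[
 |pq|\le\min\{r(p),r(q)\}.
\]
These are the pairs that can both send a message and acknowledge it. Such
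graphs are also called symmetric disk graphs or disk containment graphs. We
write $n=|V|$ and $M=\max r/\min r$. Logarithms are to base $2$.

In general graphs a minimum backbone can be approximated within $\ln n+O(1)$,
as shown by Guha and Khuller~\cite{GK}. When all radii are equal the problem
is NP-hard~\cite{CCJ}, but has an approximation scheme~\cite{CHLWD}. For
unequal radii, Thai et al.~\cite{TWLZD} obtained the ratio $O(\log M)$, and
Wang, Wan and Yao~\cite{WWY} improved the constant in it. The book of Du and
Wan~\cite{DW} surveys this line of work. To the best of our knowledge, it has
remained open whether some constant ratio is attainable for all radii, and no
lower bound beyond NP-hardness was known.

There were reasons to expect a positive answer. Connectivity costs only a
constant factor, because a dominating set $D$ of a connected graph can be
extended in polynomial time to a backbone of size at most $3|D|$~\cite{DM}.
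Domination, in turn, is easy to approximate in the neighboring models. It has
an approximation scheme in intersection graphs of arbitrary disks~\cite{GP}.
It also has one in \emph{directed} disk graphs, where $p$ points to $q$ if
$|pq|\le r(p)$, since there it amounts to covering points by disks~\cite{MR10}.

We show that the answer is nevertheless negative. For some constant
$\kappa>0$, approximating a minimum backbone within $(\log n)^{\kappa}$ is
NP-hard. For some constant $c>0$, the ratio $c\log n/\log\log n$ is impossible
unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. The second
bound falls short of the greedy ratio only by a factor of $O(\log\log n)$.

The geometric idea comes from the work of Peleg and Roditty~\cite{PR} on
spanners. To show that a dependence on $M$ is unavoidable, they take a small
cluster $X$ and a sequence $Y$ of points with exponentially growing radii,
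each placed at distance equal to its radius from $X$. Every point of $Y$ then
reaches $X$, and no point of $Y$ reaches another. In the directed setting the
last property requires a non-Euclidean metric, because in the plane the large
disks swallow the centers of the small ones. Our starting observation is that
with bidirectional links this does no harm: the smaller radius already rules
out the edge. The configuration therefore exists in the plane, and its edges
can be programmed. A point of $X$ is adjacent to a point of $Y$ only if the
radius of the latter is large enough for its circle to pass below the former,
and small enough for the former to reply. Each point of $X$ thus selects an
interval of scales. Its horizontal position selects a second interval, and
together the two describe a rectangle.

This leads to a classical problem: cover a given set of points by the fewest
members of a given family of axis-parallel rectangles. The best ratio known
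for it is logarithmic~\cite{BG}. Chan and Grant~\cite{CG} proved that it is
APX-hard, and Pach and Tardos~\cite{PT} proved a lower bound on $\eps$-nets
which gives its natural linear program a logarithmic integrality gap. As far
as we know, a constant ratio had not been excluded here either. We prove for
this problem the same two lower bounds as for backbones. Our rectangles are a
variant of the family of Pach and Tardos, and our analysis builds on their
device of treating sibling rectangles together. The new step is to make this
family carry an instance of label cover. The final decoding of lists into
labels is the usual one from the hardness of set cover~\cite{LY}.

We complement the lower bound with two algorithms. The first has expected
ratio $O(\log\log M)$ in the plane. The hard instances have $\log M=O(n)$, so
this is optimal up to a factor of $O(\log\log\log M)$. The second works in
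the relaxed model of~\cite{PR}, where radii may be multiplied by $1+\eps$. It
adapts their method of rerouting through a nearby point of larger radius, and
achieves a constant ratio in every metric of constant doubling dimension. A
slight increase in transmission power therefore removes the obstacle entirely.

Section~\ref{s:lower} proves the lower bounds, first for rectangles and then
for disk graphs. Section~\ref{s:upper} gives the two algorithms.
Section~\ref{s:con} lists the questions that remain.

\section{Near-optimality of the greedy algorithm}\label{s:lower}

We reduce from \emph{label cover}. An instance consists of a bipartite
multigraph $(U,W,E)$ without isolated vertices, an alphabet $\Sigma$ with
$|\Sigma|\ge2$, and a relation $\Pi_e\subseteq\Sigma\times\Sigma$ for every
edge $e$. We denote the ends of $e$ by $u(e)\in U$ and $w(e)\in W$. A labeling
$\lambda:U\cup W\to\Sigma$ \emph{satisfies} $e$ if
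$(\lambda(u(e)),\lambda(w(e)))\in\Pi_e$. The \emph{value} of the instance is
the largest fraction of edges satisfied by one labeling. We use the following
known results.

\begin{theorem}\label{t:lc}
Given a 3SAT formula of size $\nu$ and a number $0<\eta<1/2$, which may depend
on $\nu$, one can construct a label cover instance of value $1$ if the formula
is satisfiable and of value at most $\eta$ otherwise. The construction is
deterministic, takes time polynomial in $\nu$, $|E|$ and $|\Sigma|$, and can
be made to satisfy either one of the following.
\begin{enumerate}
\item[(i)] $|E|=(\nu/\eta)^{O(1)}$ and $\log|\Sigma|=(1/\eta)^{O(1)}$
(Moshkovitz and Raz~\cite{MoR}).
\item[(ii)] $|E|=\nu^{O(\log(1/\eta))}$ and $|\Sigma|=(1/\eta)^{O(1)}$
(the PCP theorem~\cite{ALMSS} with parallel repetition~\cite{Raz}).
\end{enumerate}
\end{theorem}

We may assume that every $\Pi_e$ is nonempty, since otherwise we already know
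that the formula is unsatisfiable.

\subsection{Covering points by rectangles}\label{s:rect}

Fix a label cover instance and an integer $g\ge1$, which will be the gap. Set
\[
 j=\lceil\log|\Sigma|\rceil,\qquad k=32gj,\qquad [k]=\{1,\dots,k\}.
\]
As a first step we encode the labels by subsets of $[k]$, in such a way that
a small subset contains few codewords. This is a standard disperser, built by
the method of conditional expectations.

\begin{lemma}[Encoding]\label{l:code}
In time $2^{O(k)}$ one can find sets $F_\sigma\subseteq[k]$ of size $j$, one
for each $\sigma\in\Sigma$, such that every $S\subseteq[k]$ with $|S|\le k/4$
contains $F_\sigma$ for at most $34g$ labels $\sigma$.
\end{lemma}
\begin{proof}
We choose the sets one at a time. Let $c(S)$ count the labels treated so far
whose sets lie in $S$, and let $\Phi=\sum_{|S|\le k/4}2^{j\,c(S)}$. Initially
$\Phi\le2^k$. A uniformly random $j$-subset of $[k]$ lies in a given such $S$
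with probability at most $4^{-j}$. Hence some choice of the next set
multiplies $\Phi$ by at most $1+2^j4^{-j}=1+2^{-j}$, and we find it by trying
all subsets. After $|\Sigma|\le2^j$ steps we have $\Phi<2^{k+2}$. Therefore
$c(S)<(k+2)/j\le34g$ for every such $S$.
\end{proof}

\paragraph{The rectangles.}
Let $q=2k+1$ and
\[
 Z=\{0,1\}^k\times E\times\{0,1\}^k .
\]
We view the members of $Z$ as strings of length $q$. Position $k+1$ holds an
edge, and the other positions are called \emph{bit positions}. For a bit
position $t$ and $z\in Z$, define
\[
 R(t,z)=\{(x,y)\in Z\times Z:\ x_1\cdots x_t=z_1\cdots z_t
 \ \text{ and }\ y_t\cdots y_q=z_t\cdots z_q\}.
\]
Order the strings $x$ lexicographically with $x_1$ most significant, and the
strings $y$ lexicographically with $y_q$ most significant. Replacing strings
by their ranks turns $Z\times Z$ into a planar grid and each $R(t,z)$ into an
axis-parallel rectangle. Both conditions in the definition involve position
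$t$, which has the following consequence.

\begin{quote}
$(*)$ If $x_t\ne y_t$, then $(x,y)$ lies in no rectangle of position $t$. If
$x_t=y_t$, then it lies in exactly one, namely $R(t,z)$ for
$z=x_1\cdots x_t\,y_{t+1}\cdots y_q$.
\end{quote}

\paragraph{The points.}
For $(x,y)\in Z\times Z$, put $u=u(y_{k+1})$, $w=w(x_{k+1})$ and
\[
 A=\{i\in[k]:x_i\ne y_i\},\qquad
 B=\{i\in[k]:x_{k+1+i}\ne y_{k+1+i}\}.
\]
We include $(x,y)$ in the set $P$ of points to be covered if there is an edge
$e$ between $u$ and $w$ for which \emph{no} pair $(\sigma,\tau)\in\Pi_e$ has
both $F_\sigma\subseteq A$ and $F_\tau\subseteq B$.

The set $P$ is nonempty, as it contains all pairs $(x,x)$. Since the relations
are nonempty, no point of $P$ has $A=B=[k]$. By $(*)$, every point of $P$
therefore lies in some rectangle. The instance has at most $|Z|^2$ points and
$2k|Z|$ rectangles, where $|Z|=4^k|E|$, and it can be built in time
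$|Z|^{O(1)}$. Let $K=2j|Z|$.

\begin{lemma}[Completeness]\label{l:yes}
If the label cover instance has value $1$, then $K$ rectangles cover $P$.
\end{lemma}
\begin{proof}
Let $\lambda$ satisfy all edges. For each $z\in Z$, take the $j$ rectangles
$R(i,z)$ with $i\in F_{\lambda(u(z_{k+1}))}$ and the $j$ rectangles
$R(k+1+i,z)$ with $i\in F_{\lambda(w(z_{k+1}))}$.

Let $(x,y)\in P$, with $u,w,A,B,e$ as above. Since
$(\lambda(u),\lambda(w))\in\Pi_e$, either $F_{\lambda(u)}\not\subseteq A$ or
$F_{\lambda(w)}\not\subseteq B$. In the first case take
$i\in F_{\lambda(u)}\setminus A$. By $(*)$, the point lies in a rectangle
$R(i,z)$ with $z_{k+1}=y_{k+1}$, and this rectangle was taken. In the second
case take $i\in F_{\lambda(w)}\setminus B$. The point lies in a rectangle
$R(k+1+i,z)$ with $z_{k+1}=x_{k+1}$, which was taken as well.
\end{proof}

For the converse, we walk through the positions and flip a bit whenever this
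is needed to avoid a chosen rectangle. The next lemma shows that few flips are
needed on average. For $\alpha\in\{0,1\}^k$ and $A\subseteq[k]$, we write
$\alpha\oplus A$ for $\alpha$ with the bits in $A$ flipped.

\begin{lemma}[Escape]\label{l:escape}
For every family $T$ of the rectangles $R(t,z)$ there are sets
$A(z),B(z)\subseteq[k]$, for $z\in Z$, with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{z\in Z}\bigl(|A(z)|+|B(z)|\bigr)\le2|T|$.
\item[(b)] For all $\alpha,\beta\in\{0,1\}^k$ and all $e,f\in E$, no member of
$T$ contains the point $(x,y)$ given by
\[
 x=\bigl(\alpha,\ f,\ \beta\oplus B(\alpha,f,\beta)\bigr),\qquad
 y=\bigl(\alpha\oplus A(\alpha,e,\beta),\ e,\ \beta\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For each bit position $t$ we define a map $\varphi_t:Z\to Z$. Let $z'$ be $z$
with bit $t$ flipped. If $R(t,z)\in T$ or $R(t,z')\in T$, set
$\varphi_t(z)=z'$. Otherwise set $\varphi_t(z)=z$. The condition is symmetric
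in $z$ and $z'$, so $\varphi_t$ is a permutation. It moves at most $2|T_t|$
strings, where $T_t$ is the set of members of $T$ of position $t$. Moreover,
if $\varphi_t(z)=z$ then $R(t,z)\notin T$.

Starting from $z$, apply $\varphi_k,\varphi_{k-1},\dots,\varphi_1$ in this
order, and let $A(z)$ be the set of $i$ for which $\varphi_i$ flips a bit.
Starting again from $z$, apply $\varphi_{k+2},\dots,\varphi_q$ in this order,
and let $B(z)$ be the set of $i$ for which $\varphi_{k+1+i}$ flips a bit. In
either process, the string to which $\varphi_t$ is applied is the image of $z$
under a permutation of $Z$. Hence $\varphi_t$ flips a bit for at most $2|T_t|$
starting strings. Summing over $t$ proves (a).

For (b), let $t$ be a bit position with $x_t=y_t$, and let
$z=x_1\cdots x_t\,y_{t+1}\cdots y_q$. By $(*)$ it suffices to show that
$R(t,z)\notin T$. If $t\le k$, then $z$ is the string to which $\varphi_t$ is
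applied in the first process started at $(\alpha,e,\beta)$. If $t>k+1$, then
$z$ is the string to which $\varphi_t$ is applied in the second process
started at $(\alpha,f,\beta)$. In both cases $x_t=y_t$ says that $\varphi_t$
did not flip the bit. Thus $R(t,z)\notin T$.
\end{proof}

\begin{lemma}[Soundness]\label{l:no}
If at most $gK$ rectangles cover $P$, then the label cover instance has value
at least $1/(2312g^2)$.
\end{lemma}
\begin{proof}
Let $T$ be such a cover, and apply Lemma~\ref{l:escape}. The sum in (a) is at
most $4gj|Z|$. By averaging we can fix $\alpha$ and $\beta$ with
\[
 \sum_{e\in E}\bigl(|A(\alpha,e,\beta)|+|B(\alpha,e,\beta)|\bigr)\le4gj|E| .
\]
For $u\in U$, let $e_u$ be an edge at $u$ that minimizes
$|A(\alpha,e_u,\beta)|$, and call this set $A_u$. For $w\in W$, let $f_w$ be
an edge at $w$ that minimizes $|B(\alpha,f_w,\beta)|$, and call this set
$B_w$. Then
\[
 \sum_{e\in E}\bigl(|A_{u(e)}|+|B_{w(e)}|\bigr)\le4gj|E| .
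\]
Call $e$ \emph{good} if $|A_{u(e)}|+|B_{w(e)}|\le8gj=k/4$. At least half of
the edges are good. Define the lists
\[
 L_u=\{\sigma:F_\sigma\subseteq A_u\},\qquad
 L_w=\{\tau:F_\tau\subseteq B_w\}.
\]
By Lemma~\ref{l:code}, the two lists of a good edge have at most $34g$ labels
each.

Let $e$ be any edge, with ends $u$ and $w$. By part (b), the point with
$x=(\alpha,f_w,\beta\oplus B_w)$ and $y=(\alpha\oplus A_u,e_u,\beta)$ is not
covered by $T$, so it does not belong to $P$. The vertices associated with
this point are $u$ and $w$, and its sets are $A_u$ and $B_w$. By the
definition of $P$, some pair of $\Pi_e$ lies in $L_u\times L_w$. In particular
all lists are nonempty. Now label every vertex by an independent uniform
member of its list. Each good edge is satisfied with probability at least
$(34g)^{-2}$, so the expected fraction of satisfied edges is at least
$1/(2\cdot34^2g^2)$.
\end{proof}

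\begin{theorem}\label{t:rect}
There are constants $\kappa,c>0$ for which the following holds. Consider
covering points in the plane by the fewest members of a given family of
axis-parallel rectangles, and let $n$ be the total number of points and
rectangles.
\begin{enumerate}
\item[(i)] No polynomial-time algorithm has ratio $(\log n)^\kappa$, unless
$\mathrm{P}=\mathrm{NP}$.
\item[(ii)] No polynomial-time algorithm has ratio $c\log n/\log\log n$,
unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{t:lc} with $\eta=1/(2400g^2)$ to a formula of size $\nu$.
By Lemmas~\ref{l:yes} and~\ref{l:no}, the optimum is at most $K$ if the
formula is satisfiable and exceeds $gK$ otherwise. An algorithm of ratio at
most $g$ therefore decides satisfiability. Recall that $n$ and the time of the
reduction are both $(4^k|E|)^{O(1)}$.

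For (i), use the first set of parameters, which gives $k=g^{O(1)}$. For a
small enough constant $\kappa$, the choice
$g=\lceil(\log\nu)^{2\kappa}\rceil$ makes $k=O(\log\nu)$. The reduction is
then polynomial, and $(\log n)^\kappa\le g$ for large $\nu$.

For (ii), use the second set of parameters with $g=\lceil\log\nu\rceil$. Then
both $k$ and $\log|E|$ are $O(g\log g)$. The reduction takes time
$\nu^{O(\log\log\nu)}$, and $\log n=O(g\log g)$. Hence
$\log n/\log\log n=O(g)$, and it suffices to take $c$ small enough.
\end{proof}

\subsection{From rectangles to disk graphs}

We now realize the instance of Section~\ref{s:rect} as a bidirectional disk
graph. As in~\cite{PR}, the vertices form a small cluster $X$ and an
exponentially spaced sequence $Y$. The cluster will represent the rectangles,
and the sequence will represent the points.

List the points of $P$ as $p_1,\dots,p_m$ in nondecreasing order of their
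$y$-coordinates, and discard the rectangles that contain none of them. For a
remaining rectangle $R=R(t,z)$, the indices of the points that meet its
condition on $y$ form a nonempty interval $[f_R,l_R]$. Thus $p_i\in R$ if and
only if $f_R\le i\le l_R$ and the string $x$ of $p_i$ begins with
$z_1\cdots z_t$.

Let $D=\max\{2,|E|\}$ and regard all entries of strings as integers in
$\{0,\dots,D-1\}$. Set
\[
 \Lambda=32D\cdot4^m,\qquad \omega_t=4D\Lambda^{-t-1},\qquad
 \xi(s_1\cdots s_t)=\sum_{i=1}^{t}s_i\Lambda^{-i}.
\]
The set $Y$ has a vertex $b_i$ for each $p_i=(x,y)$, and the set $X$ has a
vertex $a_R$ for each remaining $R=R(t,z)$. Their positions and radii are
\begin{align*}
 b_i&=\bigl(\xi(x),\ 16^i\bigr), & r(b_i)&=16^i,\\
 a_R&=\bigl(\xi(z_1\cdots z_t)+\omega_t,\ \ \omega_t^2\,16^{-f_R}\bigr), &
 r(a_R)&=16^{l_R}.
\end{align*}
Every disk of $Y$ touches the horizontal axis, and $X$ lies in the square
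$[0,1/2]^2$. All the numbers are rationals of polynomial bit length, and
$M\le16^m$.

The positions are distinct. Indeed, the abscissa of $a_R$ has the digits
$z_1,\dots,z_t,4D$ in base $\Lambda$, so it determines the prefix
$z_1\cdots z_t$. Two rectangles with the same prefix have disjoint index
intervals, and so their vertices have different heights.

\begin{lemma}[Realization]\label{l:real}
In $G(X\cup Y,r)$, the set $X$ is a clique, the set $Y$ is independent, and
$a_R$ is adjacent to $b_i$ if and only if $p_i\in R$.
\end{lemma}
\begin{proof}
The points of $X$ are at distance less than $1$ from one another and have
radii at least $16$, so they form a clique. For $i<i'$ we have
$|b_ib_{i'}|\ge16^{i'}-16^i>r(b_i)$, so $Y$ is independent.

Fix $R=R(t,z)$ and $p_i=(x,y)$. If $i>l_R$, then $p_i\notin R$. There is also
no edge, because $|a_Rb_i|\ge16^i-1/2>r(a_R)$.

Assume from now on that $i\le l_R$. Then $r(b_i)\le r(a_R)$, so the edge is
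present exactly when $a_R$ lies in the disk of $b_i$. Let $h\le\omega_t$ be
the height of $a_R$, and let $\Delta=\xi(z_1\cdots z_t)+\omega_t-\xi(x)$ be
the horizontal offset between the two vertices. The condition
$\Delta^2+(16^i-h)^2\le16^{2i}$ is equivalent to
\begin{equation}\label{e:disk}
 \Delta^2+h^2\le2\cdot16^{\,i-f_R}\,\omega_t^2 .
\end{equation}
We distinguish two cases.

\textbf{Case a:} The string $x$ begins with $z_1\cdots z_t$. Its remaining
digits contribute between $0$ and $2D\Lambda^{-t-1}=\omega_t/2$ to $\xi(x)$.
Hence $\omega_t/2\le\Delta\le\omega_t$. If $i\ge f_R$, the left side of
(\ref{e:disk}) is at most $2\omega_t^2$, and the inequality holds. If $i<f_R$,
the left side is at least $\omega_t^2/4$ and the right side is at most
$\omega_t^2/8$, so it fails. The edge is thus present exactly when $p_i\in R$.

\textbf{Case b:} The strings $x$ and $z$ first differ at a position $s\le t$.
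Then $p_i\notin R$. The later digits change $\Delta$ by at most
$2D\Lambda^{-s-1}$, and $\omega_t\le4D\Lambda^{-s-1}$. Therefore
\[
 |\Delta|\ \ge\ \Lambda^{-s}-6D\Lambda^{-s-1}\ \ge\ \Lambda^{-t}/2
 \ =\ 4^{m+1}\omega_t .
\]
The left side of (\ref{e:disk}) is at least $16^{m+1}\omega_t^2$, and the
right side is at most $2\cdot16^m\omega_t^2$. There is no edge.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{t:main}
There are constants $\kappa,c>0$ for which the following holds, both for
minimum backbones and for minimum dominating sets in connected bidirectional
disk graphs on $n$ points in the plane.
\begin{enumerate}
\item[(i)] No polynomial-time algorithm has ratio $(\log n)^\kappa$, unless
$\mathrm{P}=\mathrm{NP}$. In particular, none has a constant ratio.
\item[(ii)] No polynomial-time algorithm has ratio $c\log n/\log\log n$, or
ratio $c\log\log M/\log\log\log M$, unless
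$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:real} the graph is connected, and a cover of $P$ corresponds
to a nonempty subset of the clique $X$ that dominates $Y$. This subset is a
backbone. Conversely, given a dominating set, replace each $b_i$ in it by one
of its neighbors in $X$. Since $Y$ is independent, the resulting subset of $X$
dominates $Y$, and so gives a cover of no larger size. The three optima are
therefore equal. The number of vertices is at most the number of points and
rectangles, so the proof of Theorem~\ref{t:rect} applies. The bound in terms
of $M$ follows from $\log\log M\le\log n+2$.
\end{proof}

The ratios in these theorems are meant for large values of the parameter. The
reductions are deterministic, so the bounds extend to randomized algorithms
under the corresponding assumptions on randomized time.

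\section{Improved backbones for exact and relaxed radii}\label{s:upper}

Theorem~\ref{t:main} leaves room for two kinds of algorithms: those whose
ratio grows slowly with $M$, and those that may change the radii. We give one
of each kind. Let $\gamma(G)$ be the size of a minimum dominating set of a
connected graph $G$. Every backbone has at least $\gamma(G)$ vertices. By the
extension result of~\cite{DM} quoted in the introduction, it suffices to
construct dominating sets that are small compared with $\gamma(G)$.

\subsection{Backbones for general disk graphs}

Let $G=G(V,r)$ be a connected bidirectional disk graph in the plane, scaled so
that its radii lie in $[1,M]$, and let $L=\lfloor\log M\rfloor+2$. The
\emph{level} of $v$ is $\lfloor\log r(v)\rfloor$. Partition the vertices of
level $i$ by a square grid of side $2^{i-1}$, and call the nonempty parts
\emph{groups}. A group of level $i$ has diameter less than $2^i$, so it is a
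clique. Let $N[v]$ be the closed neighborhood of $v$, and let $N[Q]$ be the
union of these sets over a group $Q$.

The algorithm first solves the linear program that minimizes $\sum_v\mu(v)$
subject to $\mu\ge0$ and $\mu(N[v])\ge1$ for all $v$. Let $\Gamma\le\gamma(G)$
be its value. It then draws $\lceil C\,\Gamma\log L\rceil$ independent
vertices from the distribution $\mu/\Gamma$, for a constant $C$ fixed below.
Finally, it adds one vertex from every group that the sample does not dominate
completely. The result is a dominating set.

We use the $\eps$-net theorem~\cite{HW,BEHW} in the following form. For every
set system of constant VC-dimension there is a constant $C_0$, depending only
on the dimension, with the following property. For any distribution and
$0<\zeta,\theta\le1$, a sample of at least
$C_0\zeta^{-1}\log(2/(\zeta\theta))$ independent elements meets all sets of
measure at least $\zeta$ with probability at least $1-\theta$.

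The theorem applies to the sets $N[u]$. Indeed, under the map
$v\mapsto(v,|v|^2,|v|^2-r(v)^2)\in\mathbb{R}^4$, each of the conditions
$|uv|\le r(u)$ and $|uv|\le r(v)$ defines a halfspace, and intersections of
two halfspaces in $\mathbb{R}^4$ have constant VC-dimension. We take
$C=\max\{8,6C_0\}$.

\begin{lemma}[Size]\label{l:size}
The expected number of vertices added in the last step is at most
$300\,\Gamma$.
\end{lemma}
\begin{proof}
Let $\mu_Q=\mu(N[Q])$, and note that $\mu_Q\ge1$. If $Q$ has level $i$, then
every vertex of $N[Q]$ is within distance $2^{i+1}$ of the grid cell of $Q$.
A vertex therefore belongs to $N[Q]$ for at most $100$ groups of each level,
and $\sum_Q\mu_Q\le100L\Gamma$. It follows that there are at most $100L\Gamma$
groups in all, and at most $100\Gamma$ groups with $\mu_Q>L$.

Consider a group with $\mu_Q\le L$. The number of sampled vertices in $N[Q]$
is binomial with mean at least $C\mu_Q\log L$. By the Chernoff bound, it is at
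least $3C_0\mu_Q\log L$ except with probability $1/L$. Given their number,
these vertices are independent draws from $\mu$ restricted to $N[Q]$ and
normalized. In that distribution each $N[u]$ with $u\in Q$ has measure at
least $1/\mu_Q$. Since $\log(2\mu_QL)\le3\log L$, the $\eps$-net theorem with
$\zeta=1/\mu_Q$ and $\theta=1/L$ applies. So $Q$ fails to be dominated with
probability at most $2/L$. The expected number of added vertices is at most
$100\Gamma+100L\Gamma\cdot2/L$.
\end{proof}

The sample has $O(\Gamma\log L)$ vertices, so Lemma~\ref{l:size} gives the
following.

\begin{theorem}\label{t:loglog}
For connected bidirectional disk graphs in the plane, a randomized
polynomial-time algorithm finds a backbone whose expected size is
$O(\log\log(4M))$ times the minimum.
\end{theorem}

\subsection{Backbones for relaxed disk graphs}

Now let $(V,\delta)$ be a metric space of doubling dimension $d$, meaning that
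every ball can be covered by $2^d$ balls of half its radius. Define
$G=G(V,r)$ using $\delta$, and let $G'=G(V,(1+\eps)r)$ for some $0<\eps\le1$.
We look for a backbone of $G'$ and compare it with the best backbone of $G$.

Start with $S=\emptyset$ and scan the vertices in nondecreasing order of
radius. If the current vertex $u$ is already dominated by $S$ in $G'$, do
nothing. Otherwise call $u$ \emph{active} and add it to $S$. In addition,
partition the ball of radius $r(u)$ around $u$ into parts of diameter at most
$\eps r(u)$, and add to $S$ a vertex of largest radius from each part. To get
the parts, take a maximal subset of the ball with pairwise distances greater
than $\eps r(u)/2$, and assign each point to its nearest member. This gives at
most $(8/\eps)^d$ parts. At the end $S$ dominates $G'$.

\begin{lemma}\label{l:active}
At most $(2^d+1)\gamma(G)$ vertices are active.
\end{lemma}
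\begin{proof}
Fix a vertex $o$ of a minimum dominating set of $G$. It suffices to show that
at most $2^d+1$ active vertices lie in its closed neighborhood in $G$. We
count separately two kinds of such vertices $u$.

\textbf{Case a:} $r(u)>r(o)$. These vertices lie in the ball of radius $r(o)$
around $o$. Active vertices are pairwise nonadjacent, so any two of these are
more than $r(o)$ apart. Each of the $2^d$ balls of radius $r(o)/2$ that cover
the ball contains at most one of them.

\textbf{Case b:} $r(u)\le r(o)$. Take the first such $u$ in the scan. Since
$\delta(u,o)\le r(u)$, the algorithm adds a vertex $v$ with
$\delta(v,o)\le\eps r(u)$ and $r(v)\ge r(o)$. Let $u'$ be a later vertex in
the closed neighborhood of $o$. Then $r(u)\le\min\{r(u'),r(o)\}$, and hence
\[
 \delta(u',v)\ \le\ \min\{r(u'),r(o)\}+\eps r(u)
 \ \le\ (1+\eps)\min\{r(u'),r(v)\}.
\]
So $v$ dominates $u'$ in $G'$, and $u'$ is not active. There is thus at most
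one vertex of this kind.
\end{proof}

Each active vertex adds at most $1+(8/\eps)^d$ vertices to $S$, and $G'$ is
connected whenever $G$ is. This proves the last result.

\begin{theorem}\label{t:relaxed}
Let $G(V,r)$ be a connected bidirectional disk graph in a metric of constant
doubling dimension $d$, and let $0<\eps\le1$. One can find in polynomial time
a backbone of $G(V,(1+\eps)r)$ whose size is $O(\eps^{-d})$ times that of a
minimum backbone of $G(V,r)$.
\end{theorem}

\section{Concluding remarks and open problems}\label{s:con}

With unrestricted radii, backbones in the plane are almost as hard to
approximate as in general graphs, and the difficulty disappears once the radii
may grow slightly. Two questions remain. First, can the lower bound
$\Omega(\log n/\log\log n)$ be raised to $\Omega(\log n)$, for disk graphs or
for rectangles? Our loss is the size $j$ of the codewords in
Lemma~\ref{l:code}. Second, can the ratio in Theorem~\ref{t:relaxed} be made
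independent of $\eps$, at the cost of a running time that depends on it?

\begin{thebibliography}{99}

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof
verification and the hardness of approximation problems. \emph{J. ACM} 45,
1998.

\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler and M.~K.~Warmuth.
Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM} 36, 1989.

\bibitem{BG} H.~Br\"onnimann and M.~T.~Goodrich. Almost optimal set covers in
finite VC-dimension. \emph{Discrete Comput. Geom.} 14, 1995.

\bibitem{CG} T.~M.~Chan and E.~Grant. Exact algorithms and APX-hardness
results for geometric packing and covering problems. \emph{Comput. Geom.} 47,
2014.

\bibitem{CHLWD} X.~Cheng, X.~Huang, D.~Li, W.~Wu and D.-Z.~Du. A
polynomial-time approximation scheme for the minimum-connected dominating set
in ad hoc wireless networks. \emph{Networks} 42, 2003.

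\bibitem{CCJ} B.~N.~Clark, C.~J.~Colbourn and D.~S.~Johnson. Unit disk graphs.
\emph{Discrete Math.} 86, 1990.

\bibitem{DW} D.-Z.~Du and P.-J.~Wan. \emph{Connected Dominating Set: Theory
and Applications}. Springer, 2013.

\bibitem{DM} P.~Duchet and H.~Meyniel. On Hadwiger's number and the stability
number. \emph{Ann. Discrete Math.} 13, 1982.

\bibitem{GP} M.~Gibson and I.~A.~Pirwani. Algorithms for dominating set in
disk graphs: breaking the $\log n$ barrier. In \emph{Proc. ESA}, 2010.

\bibitem{GK} S.~Guha and S.~Khuller. Approximation algorithms for connected
dominating sets. \emph{Algorithmica} 20, 1998.

\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries.
\emph{Discrete Comput. Geom.} 2, 1987.

\bibitem{LY} C.~Lund and M.~Yannakakis. On the hardness of approximating
minimization problems. \emph{J. ACM} 41, 1994.

\bibitem{MoR} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error.
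\emph{J. ACM} 57, 2010.

\bibitem{MR10} N.~H.~Mustafa and S.~Ray. Improved results on geometric hitting
set problems. \emph{Discrete Comput. Geom.} 44, 2010.

\bibitem{PT} J.~Pach and G.~Tardos. Tight lower bounds for the size of
epsilon-nets. \emph{J. Amer. Math. Soc.} 26, 2013.

\bibitem{PR} D.~Peleg and L.~Roditty. Relaxed spanners for directed disk
graphs. In \emph{Proc. STACS}, 609--620, 2010. arXiv:0912.2815.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}
27, 1998.

\bibitem{TWLZD} M.~T.~Thai, F.~Wang, D.~Liu, S.~Zhu and D.-Z.~Du. Connected
dominating sets in wireless networks with different transmission ranges.
\emph{IEEE Trans. Mobile Comput.} 6, 2007.

\bibitem{WWY} L.~Wang, P.-J.~Wan and F.~Yao. Minimum CDS in multihop wireless
networks with disparate communication ranges. \emph{IEEE Trans. Mobile
Comput.} 12, 2013.

\end{thebibliography}
\end{document}
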